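\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\Iz}{\mathcal{I}_{\mathbb{Z}}}
\newcommand{\Izp}{\mathcal{I}_{\mathbb{Z}}^{+}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ltp}{\ell^2_{\Psi}}
\newcommand{\tltp}{\tilde{\ell}^{\,2}_{\Psi}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
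\newcommand{\innerP}[2]{\langle #1,#2\rangle_{\Psi}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Self-adjoint extensions by a dimension count]
{A short proof of the characterization of self-adjoint extensions for discrete symplectic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A06; Secondary 47B25, 39A70, 47B39}
\keywords{Discrete symplectic system; linear relation; self-adjoint extension; boundary condition}

\begin{abstract}
Zem\'anek and Clark described the self-adjoint extensions of the minimal linear relation of a discrete symplectic
system by boundary conditions built from square summable solutions. Their theorem is proved here by a dimension
count, for finite and infinite intervals and for all equal deficiency indices. Neither the Glazman--Krein--Naimark
theorem nor a boundary triplet is used. The only prerequisites are linear algebra and the projection theorem in a
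Hilbert space. The same argument covers solutions with a real spectral parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We consider the discrete symplectic system
\begin{equation}\label{Sla}\tag{S$_\la$}
 z_k=(\Sc_k+\la\Vc_k)\,z_{k+1},\qquad \Vc_k:=-\Jc\,\Psi_k\,\Sc_k,\qquad
 \Jc:=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
on a finite discrete interval or a discrete half-line. Here $\la\in\Cbb$, the $2n\times2n$ matrices $\Sc_k$ are
symplectic, and the weights $\Psi_k$ are positive semidefinite; see Hypothesis~\ref{H:basic}. The system generates
a minimal and a maximal linear relation, $\Tmin$ and $\Tmax$, which were introduced in \cite{CZ15}. Suppose that it
is definite and has exactly $q$ linearly independent square summable solutions for each nonreal $\la$. Zem\'anek
and Clark \cite[Theorem~3.3]{ZC16} proved that the self-adjoint extensions of $\Tmin$ are then given by $q$ linear
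conditions on $2q$ boundary values. These are the $2n$ components of $z_0$ and the Lagrange brackets of $z$, at the
right endpoint, with $2q-2n$ suitably chosen solutions. The purpose of this paper is to give a short and
self-contained proof of their theorem.

Descriptions of this type originate in the work of Sun \cite{Sun86} on differential operators; see also
\cite{WSZ09} for solutions with a real parameter and \cite{RS14} for linear Hamiltonian difference systems. The proof
in \cite{ZC16} follows Sun's method. It establishes a two-point patching lemma (Lemmas~2.10 and~3.1 there),
describes $\Tmin$ by boundary conditions (Theorem~3.2), and computes the rank of the matrix $\Om$ of brackets of the
solutions. Then $2n$ solutions are eliminated from the von Neumann formula, which yields a new decomposition of
$\Tmax$ and the invertibility of a corner of $\Om$ (Lemma~4.1). Finally, each implication of the theorem is reduced
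separately to the Glazman--Krein--Naimark theorem for linear relations from \cite{Shi12}.

Zem\'anek and Clark later treated the extension problem by means of boundary triplets \cite{ZC22}; for canonical
differential systems see \cite{BHSW11,Mog11}. In that method one constructs a surjective pair of boundary maps
satisfying Green's identity in a normal form, and then applies the general parametrization theorem for triplets.
(Our comparison here is with the method, not with the details of the text of \cite{ZC22}.)

The simplification comes from proving linear independence where \cite{ZC16} proves spanning. The rank condition in
the theorem shows at once that the $2q$ boundary values are linearly independent functionals on $\Tmax$. Each of
them is represented by an explicit element of $\Tmax$, and $\dim\Tmax/\Tmin=2q$, so these elements form a basis
modulo $\Tmin$. In this basis the adjoint of every relation between $\Tmin$ and $\Tmax$ can be read off, which gives
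both implications together. We do not need the description of $\Tmin$, the rank of $\Om$, the elimination, the
invertibility of the corner of $\Om$, a normal form of Green's identity, or any theorem parametrizing extensions.
Patching is needed at one endpoint only.

The tools themselves are classical. Lemma~\ref{L:cutoff} is one half of Naimark's patching lemma
\cite[Section~17.3]{Nai68}, with the usual Gram matrix argument; cf.\ \cite[Lemma~2.10]{ZC16}. Boundary values are
treated as functionals in \cite[Section~XII.4]{DS63}. The last step of our proof is the familiar correspondence
between self-adjoint extensions and Lagrangian subspaces \cite{EM99}; for abstract matrix versions see
\cite[Lemmas~3.4 and~3.5]{CDR01} and \cite[Subsection~2.2]{CD26}. The Lagrange identity and
Lemmas~\ref{L:neumann} and~\ref{L:adjoint} are known background, which \cite{ZC16} quotes from the literature. We
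include their standard proofs, so that no step depends on a citation.

The paper has the following structure. Section~\ref{S:prelim} contains the notation and the basic facts about
system~\eqref{Sla} and about linear relations. In Section~\ref{S:main} we define $\Tmin$ and $\Tmax$ and state the
characterization as Theorem~\ref{T:main}. It is proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelim}

For a matrix $A$ we write $A^*$ for its conjugate transpose. For the constant matrices $\Om$ and $\Om^{[1,2]}$
introduced below, the subscript $r,s$ indicates the upper left $r\times s$ corner, and $\Om_r:=\Om_{r,r}$. Matrices
without rows or columns are allowed. Inner products are linear in the second argument.

Fix $n\in\mathbb{N}$ and $N\in\mathbb{N}\cup\{0,\infty\}$, and put $\Iz:=[0,N+1)\cap\mathbb{Z}$. Let
$\Izp:=\Iz\cup\{N+1\}$ if $N<\infty$ and $\Izp:=\Iz$ otherwise. Sequences are defined on $\Izp$ and take values in
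$\Cbb^{2n}$ unless stated otherwise. We call a sequence \emph{terminating} if, for some $t\in\Iz$, it vanishes at all
$k>t$. For $N<\infty$ this means only that it vanishes at $N+1$.

\subsection{Discrete symplectic systems}

The following conditions on the coefficients are always in force.

\begin{hypothesis}\label{H:basic}
For every $k\in\Iz$ the matrices $\Sc_k,\Psi_k\in\Cbb^{2n\times2n}$ satisfy
\[
 \Sc_k^*\Jc\Sc_k=\Jc,\qquad \Psi_k=\Psi_k^*\geq0,\qquad \Psi_k\,\Jc\,\Psi_k=0.
\]
\end{hypothesis}

Put $\mL(z)_k:=\Jc(z_k-\Sc_kz_{k+1})$ for $k\in\Iz$. Since $(I-\la\Jc\Psi_k)^{-1}=I+\la\Jc\Psi_k$,
system~\eqref{Sla} is equivalent to $\mL(z)=\la\Psi z$. The nonhomogeneous equation $\mL(z)=\Psi f$ reads
\begin{equation}\label{E:nonhom}
 \Sc_k\,z_{k+1}=z_k+\Jc\,\Psi_k\,f_k,\qquad k\in\Iz.
\end{equation}
As $\Sc_k$ is invertible, it has exactly one solution with a prescribed value at a given point of $\Izp$.

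Write $(z,w)_k:=z_k^*\Jc w_k$. If $\mL(z)=\Psi f$ and $\mL(w)=\Psi g$, then \eqref{E:nonhom} and
Hypothesis~\ref{H:basic} give
\[
 (z,w)_{k+1}=(z_k+\Jc\Psi_kf_k)^*\Jc\,(w_k+\Jc\Psi_kg_k)=(z,w)_k+f_k^*\Psi_kw_k-z_k^*\Psi_kg_k.
\]
Summation yields the Lagrange identity (cf.\ \cite[Theorem~2.5]{CZ15})
\begin{equation}\label{E:lagrange}
 (z,w)_{t+1}-(z,w)_0=\sum_{k=0}^{t}\big(f_k^*\Psi_kw_k-z_k^*\Psi_kg_k\big),\qquad t\in\Iz.
\end{equation}
Let $\innerP{z}{w}:=\sum_{k\in\Iz}z_k^*\Psi_kw_k$, and let $\ltp$ be the space of \emph{square summable} sequences,
i.e., those with $\innerP{z}{z}<\infty$. The sum $\innerP{z}{w}$ converges if $z,w\in\ltp$, and also if one of the two
sequences is terminating. For $N=\infty$ we put $(z,w)_{N+1}:=\lim_{k\to\infty}(z,w)_k$. By \eqref{E:lagrange} this
limit exists when $z,w,f,g\in\ltp$.

Let $U$ be the $2n\times2n$ matrix solution of $\mL(U)=0$ with $U_0=I$. If $f$ is terminating, then solving
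\eqref{E:nonhom} backwards gives a unique terminating solution $z^f$ of $\mL(z)=\Psi f$, and $z^f$ vanishes for
$k>t$ whenever $f$ does. Identity \eqref{E:lagrange}, applied to the columns of $U$ and to $z^f$, shows that
\begin{equation}\label{E:initial}
 \Jc z^f_0=\sum_{k\in\Iz}U_k^*\,\Psi_k\,f_k.
\end{equation}

From now on we also assume the definiteness condition used in \cite{ZC16}.

\begin{hypothesis}[Strong Atkinson condition]\label{H:SAC}
There are $a,b\in\Iz$, $a\leq b$, such that $\sum_{k=a}^bz_k^*\Psi_kz_k>0$ whenever $\la\in\Cbb$ and $z$ is a
nontrivial solution of \eqref{Sla}.
\end{hypothesis}

\begin{lemma}\label{L:cutoff}
There are terminating sequences $X,H$ of $2n\times2n$ matrices such that $\mL(X)=\Psi H$ and $X_0=I$.
\end{lemma}

\begin{proof}
The matrix $A:=\sum_{k=a}^bU_k^*\Psi_kU_k$ is positive definite by Hypothesis~\ref{H:SAC}. Put $H_k:=U_kA^{-1}\Jc$
for $a\leq k\leq b$ and $H_k:=0$ otherwise, and let $X:=z^H$ column by column. Then $\Jc X_0=\Jc$ by
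\eqref{E:initial}.
\end{proof}

\subsection{Linear relations}

A linear relation in a Hilbert space $\mH$ is a linear subspace $T$ of $\mH^2$; see \cite{Cod73}. For
$F=\{z,f\}$ and $G=\{w,g\}$ in $\mH^2$ put
\[
 [F:G]:=\inner{f}{w}-\inner{z}{g},\qquad T^*:=\{G\in\mH^2\mid [F:G]=0\ \text{for all } F\in T\}.
\]
The form $[\,:\,]$ is skew-Hermitian. The relation $T$ is symmetric if $T\subseteq T^*$ and self-adjoint if $T=T^*$.
The unitary map $R\{z,f\}:=\{f,-z\}$ satisfies $R^2=-I$ and $[F:G]=\inner{RF}{G}$. Hence $T^*=R(T^\perp)$. In
particular, $T^*$ is closed, $(\overline{T})^*=T^*$, and $T^{**}=\overline{T}$. From the von Neumann formula we need
only the dimensions.

\begin{lemma}\label{L:neumann}
Let $T$ be closed and symmetric, and let $\mathcal{M}_\pm$ be the space of all pairs of the form $\{z,\pm iz\}$ in
$T^*$. Then $\dim T^*/T=\dim\mathcal{M}_++\dim\mathcal{M}_-$.
\end{lemma}

\begin{proof}
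The quotient $T^*/T$ is isomorphic to $K:=T^*\cap T^\perp$. The map $R$ interchanges $T^*$ and $T^\perp$. Hence $K$
is invariant under $R$, and every eigenvector of $R$ in $T^*$ lies in $K$. Since $R^2=-I$, the space $K$ is the direct
sum of the eigenspaces of $R|_K$ for $i$ and $-i$. These are $\mathcal{M}_+$ and $\mathcal{M}_-$.
\end{proof}

\section{Main result}\label{S:main}

Let $\tltp$ be the quotient of $\ltp$ by the sequences with $\innerP{z}{z}=0$, and let $\tilde z$ be the class of
$z$. This is a Hilbert space, because $\tilde z\mapsto(\Psi_k^{1/2}z_k)_{k\in\Iz}$ identifies it with the orthogonal
sum of the ranges of the matrices $\Psi_k^{1/2}$. The maximal, pre-minimal, and minimal relations in $\tltp$ are
\begin{align*}
 \Tmax&:=\big\{\{\tilde z,\tilde f\}\mid z,f\in\ltp,\ \mL(z)=\Psi f\big\},\\
 T_0&:=\big\{\{\tilde z,\tilde f\}\mid z,f\in\ltp,\ \mL(z)=\Psi f,\ z_0=0,\ z\text{ is terminating}\big\},\qquad
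 \Tmin:=\overline{T_0}.
\end{align*}
For $\{\tilde z,\tilde f\}\in\Tmax$ there is only one $\hat z\in\tilde z$ with $\mL(\hat z)=\Psi f$. Indeed, the
difference of two such sequences solves (S$_0$) and has seminorm zero, so it vanishes by Hypothesis~\ref{H:SAC}. By
\eqref{E:lagrange}, any two elements of $\Tmax$ satisfy
\begin{equation}\label{E:green}
 [\{\tilde z,\tilde f\}:\{\tilde w,\tilde g\}]=(\hat z,\hat w)_{N+1}-(\hat z,\hat w)_0.
\end{equation}
Let $q(\la)$ be the dimension of the space of square summable solutions of \eqref{Sla}. The next lemma is known; see
\cite[Theorem~5.10 and Corollary~5.12]{CZ15}.

\begin{lemma}\label{L:adjoint}
We have $\Tmin^*=\Tmax$, $\Tmax^*=\Tmin\subseteq\Tmax$, and $\dim\Tmax/\Tmin=q(i)+q(-i)$.
\end{lemma}

\begin{proof}
By \eqref{E:green}, $\Tmax\subseteq T_0^*$. Conversely, let $\{\tilde y,\tilde g\}\in T_0^*$ and let $w$ solve
$\mL(w)=\Psi g$ with $w_0=0$. For every terminating $f$, identity \eqref{E:lagrange} gives
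$\innerP{f}{w}=\innerP{z^f}{g}$. If in addition $z_0^f=0$, then $z^f$ and $f$ define an element of $T_0$, so that
$\innerP{z^f}{g}=\innerP{f}{y}$. By \eqref{E:initial}, the linear functional $f\mapsto\innerP{y-w}{f}$ on terminating
sequences therefore vanishes on the kernel of the map $f\mapsto\sum_kU_k^*\Psi_kf_k\in\Cbb^{2n}$. Hence it equals
$f\mapsto\innerP{U\alpha}{f}$ for some $\alpha\in\Cbb^{2n}$, which means that $\Psi(y-w-U\alpha)=0$ on $\Iz$. Thus
$w+U\alpha\in\tilde y$ and $\mL(w+U\alpha)=\Psi g$, i.e., $\{\tilde y,\tilde g\}\in\Tmax$.

This proves $T_0^*=\Tmax$. The first two assertions follow, since $T_0\subseteq\Tmax$. The map
$z\mapsto\{\tilde z,\la\tilde z\}$ sends the square summable solutions of \eqref{Sla} onto the pairs of this form in
$\Tmax$, and it is injective because $\hat z=z$. So the last assertion follows from Lemma~\ref{L:neumann}.
\end{proof}

Assume now that $q(\la)=q$ for all $\la\in\Cbb\setminus\Rbb$. This is the condition $q_+=q_-=q$ of \cite{ZC16}. Put
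\[
 m:=2q-2n.
\]
Clearly $q\leq2n$, so $m\leq q$. Also $m\geq0$. Indeed, the columns of $X$ and $H$ from Lemma~\ref{L:cutoff} give $2n$
elements of $\Tmax$ on which the form \eqref{E:green} has the invertible matrix $-\Jc$, so they are linearly
independent modulo $\Tmax^*=\Tmin$.

Fix $\la_0\in\Cbb$, linearly independent square summable solutions $\vp^{[1]},\dots,\vp^{[q]}$ of (S$_{\la_0}$), and
linearly independent square summable solutions $\vp^{[q+1]},\dots,\vp^{[2q]}$ of (S$_{\bar\la_0}$). Such solutions
exist for every nonreal $\la_0$, and we allow a real $\la_0$ whenever they exist. Define
\[
 \Om:=\big((\vp^{[j]},\vp^{[l]})_{N+1}\big)_{j,l=1}^{2q},\qquad
 \Om^{[1,2]}:=\big((\vp^{[j]},\vp^{[q+l]})_{N+1}\big)_{j,l=1}^{q}.
\]
By \eqref{E:lagrange}, the brackets $(\vp^{[j]},\vp^{[q+l]})_k$ with $j,l\leq q$ do not depend on $k$. Taking $k=0$, we
see that $\Om^{[1,2]}$ is the product of a $q\times2n$ and a $2n\times q$ matrix, both of rank $q$. Hence
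$\rank\Om^{[1,2]}\geq m$ by Sylvester's inequality, and $\vp^{[1]},\dots,\vp^{[q]}$ can always be numbered so that
\begin{equation}\label{E:rank}
 \rank\Om^{[1,2]}_{m,q}=m.
\end{equation}

\begin{theorem}[Zem\'anek and Clark]\label{T:main}
Assume Hypotheses~\ref{H:basic} and~\ref{H:SAC}, let $q(\la)=q$ for all $\la\in\Cbb\setminus\Rbb$, and let
\eqref{E:rank} hold with $m=2q-2n$. A linear relation $T$ in $\tltp$ is a self-adjoint extension of $\Tmin$ if and
only if
\begin{equation}\label{E:T}
 T=\left\{\{\tilde z,\tilde f\}\in\Tmax\ \middle|\
 M\hat z_0-L\begin{pmatrix}(\vp^{[1]},\hat z)_{N+1}\\ \vdots\\ (\vp^{[m]},\hat z)_{N+1}\end{pmatrix}=0\right\}
\end{equation}
for some $M\in\Cbb^{q\times2n}$ and $L\in\Cbb^{q\times m}$ satisfying
\begin{equation}\label{E:ML}
 \rank(M,L)=q,\qquad M\Jc M^*-L\,\Om_m\,L^*=0.
\end{equation}
\end{theorem}

\begin{remark}
For $\la_0$ in the upper half-plane this is \cite[Theorem~3.3]{ZC16}. For real $\la_0$ and
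$\vp^{[q+j]}=\vp^{[j]}$ it contains the variant in \cite[Remark~3.4]{ZC16}, which is obtained there from an
additional lemma. In the limit point case $q=n$ we have $m=0$, and the terms with $L$ are absent.
\end{remark}

\section{Proof of main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $\Phi:=(\vp^{[1]},\dots,\vp^{[m]})$, and let $(\Phi,\hat z)_{N+1}\in\Cbb^m$ be the column of brackets in
\eqref{E:T}. Since $2n+m=2q$, the boundary values form a linear map
\[
 \Gamma:\Tmax\to\Cbb^{2q},\qquad
 \Gamma\{\tilde z,\tilde f\}:=\begin{pmatrix}\hat z_0\\-(\Phi,\hat z)_{N+1}\end{pmatrix}.
\]

\emph{Step 1: Elements representing the boundary values.}
Let $X,H$ be as in Lemma~\ref{L:cutoff}. For $c=\binom{\xi}{\eta}$ with $\xi\in\Cbb^{2n}$ and $\eta\in\Cbb^m$ put
\[
 y:=\Phi\eta+X(\Jc\xi-\Phi_0\eta),\qquad h:=\la_0\Phi\eta+H(\Jc\xi-\Phi_0\eta),\qquad Ec:=\{\tilde y,\tilde h\}.
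\]
Then $\mL(y)=\Psi h$, so $E:\Cbb^{2q}\to\Tmax$ is a linear map and $\hat y=y$. Moreover, $y_0=\Jc\xi$ and $y-\Phi\eta$
is terminating. Hence \eqref{E:green} gives
\begin{equation}\label{E:represent}
 [Ec:F]=\eta^*(\Phi,\hat z)_{N+1}-\xi^*\hat z_0=-c^*\,\Gamma F\qquad\text{for all } F=\{\tilde z,\tilde f\}\in\Tmax,
\end{equation}
and the definition of $\Gamma$ gives
\begin{equation}\label{E:gram}
 \Gamma E=B:=\begin{pmatrix}\Jc&0\\0&-\Om_m\end{pmatrix}.
\end{equation}

\emph{Step 2: The boundary values are linearly independent.}
Suppose that $c^*\,\Gamma F=0$ for all $F\in\Tmax$. For $\hat z=X\xi$ we have $\Gamma F=\binom{\xi}{0}$, so $\xi=0$.
The choices $\hat z=\vp^{[q+1]},\dots,\vp^{[2q]}$ now give $\eta^*\Om^{[1,2]}_{m,q}=0$, so $\eta=0$ by \eqref{E:rank}.

Thus $\Gamma$ is surjective. By \eqref{E:represent} it also follows that $Ec$ belongs to $\Tmax^*=\Tmin$ only for
$c=0$. Since $\dim\Tmax/\Tmin=2q$ by Lemma~\ref{L:adjoint}, the map $E$ induces an isomorphism of $\Cbb^{2q}$ onto
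$\Tmax/\Tmin$.

\emph{Step 3: Adjoints.}
Every self-adjoint extension of $\Tmin$ lies between $\Tmin$ and $\Tmin^*=\Tmax$. By Step~2, the linear relations
between these two are exactly
\[
 T_W:=\Tmin\dotplus E(W),\qquad W\text{ a subspace of }\Cbb^{2q},
\]
where $\dotplus$ is the direct sum of subspaces. From $\Tmin^*=\Tmax$ and \eqref{E:represent} we get
\begin{equation}\label{E:adjoint}
 T_W^*=\{F\in\Tmax\mid \Gamma F\perp W\}.
\end{equation}
This relation contains $\Tmax^*=\Tmin$. Hence, by \eqref{E:gram}, $T_W\subseteq T_W^*$ if and only if $BW\perp W$. The
codimension of $T_W$ in $\Tmax$ is $2q-\dim W$, and that of $T_W^*$ is $\dim W$, because $\Gamma$ is surjective.
Therefore
\begin{equation}\label{E:criterion}
 T_W=T_W^*\quad\Longleftrightarrow\quad \dim W=q\ \text{ and }\ BW\perp W.
\end{equation}
So the self-adjoint extensions of $\Tmin$ are exactly the relations \eqref{E:adjoint} with $W$ as in
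\eqref{E:criterion}.

The subspaces of dimension $q$ are the ranges of the matrices $(M,L)^*$ with $M\in\Cbb^{q\times2n}$,
$L\in\Cbb^{q\times m}$, and $\rank(M,L)=q$. For such a subspace $W$, the condition $BW\perp W$ reads
$(M,L)B(M,L)^*=0$, which is the second equality in \eqref{E:ML}. The condition $\Gamma F\perp W$ reads
$(M,L)\,\Gamma F=0$, which is the boundary condition in \eqref{E:T}.
\end{proof}

\begin{remark}
Two facts which precede the proof in \cite{ZC16} are now consequences of it. Formula \eqref{E:adjoint} with
$W=\Cbb^{2q}$ describes the minimal relation as $\Tmin=\ker\Gamma$; cf.\ \cite[Theorem~3.2]{ZC16}. Hence $Bc=0$
implies $Ec\in\Tmin$ and so $c=0$, which shows that $\Om_m$ is invertible; cf.\ \cite[Lemma~4.1]{ZC16}. Moreover,
$T_W$ determines $W$. Thus two pairs $(M,L)$ satisfying \eqref{E:ML} give the same extension if and only if they
differ by an invertible $q\times q$ factor on the left.
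\end{remark}

\end{document}
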